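# Israel-Stewart approach to viscous extended holographic Ricci dark energy: a sharp causality criterion and an exact stable model

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines which expansion histories a causal Israel-Stewart fluid can produce, and applies the answer to extended holographic Ricci dark energy (EHRDE), $\rho=3(\alpha H^2+\beta\dot H)$. The equation of state and the transport coefficients are arbitrary, and the truncated, full and nonlinear theories are treated together. Let $P=p+\Pi$ be the effective pressure. A history can be realized with $\Pi<0$ and causal propagation if and only if $dP/d\ln a>-3\max(\rho+P,0)$. In terms of statefinders the condition is $r<\max\{1,\,4+3q-\frac92\Omega_m\}$. Such a fluid has bounded density, so it cannot drive a Big Rip, and it cannot cross into the phantom phase. For EHRDE the threshold is $\alpha=1$, and the phantom branch studied earlier is excluded. On the branch $\alpha>1$ we solve the full theory exactly for an ideal gas, for which the holographic law is an attractor. The accelerating solution dominated by this gas is linearly stable, and the generalized second law holds without equating the fluid and horizon temperatures.

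## I. Introduction

Observations of type Ia supernovae showed that the expansion of the universe is accelerating [1]. The agent responsible, dark energy (DE), remains unidentified. Holographic models tie its density to an infrared cut-off [2]. The cut-off of Granda and Oliveros [3] gives the EHRDE density

$$\rho=3(\alpha H^2+\beta\dot H),\tag{1}$$

in units $M_p=1$. Wang and Xu [4] obtained the central values $\alpha=0.8502$ and $\beta=0.4817$ from observational data.

The standard description of bulk viscosity with a finite relaxation time is that of Israel and Stewart [5,6]. Chattopadhyay [7] applied its truncated form to an EHRDE dominated universe, with viscosity $\xi=\eta\rho^2$ and relaxation time $\tau=\xi/\rho$. He reported a phantom equation of state (EoS), a Big Rip, and validity of the generalized second law (GSL). Cataldo et al. [8] found Big Rip solutions in the full theory, and Cruz and Lepe [9] obtained one with ordinary matter. Cruz et al. [10] and Palma et al. [11] found phantom solutions in the nonlinear theory of Maartens and Méndez [12].

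A finite relaxation time does not by itself guarantee causality. Bemfica et al. [13] derived the causality condition that holds far from equilibrium. Gavassino [14] stressed that the characteristic speed generically diverges as $\rho+p+\Pi\to0$. He built fluids that stay causal by keeping $p+\Pi>0$, so those fluids cannot accelerate the expansion. Very recently Cruz and Lepe [15] asked which histories admit a causal relaxation time. For the truncated theory with $p=\omega\rho$, using the near-equilibrium causality condition, they bounded the jerk by $\frac12(11+6\omega+6\omega q-9\omega^2)$. That bound allows phantom expansion.

We answer the same question for every EoS and every transport law of Israel-Stewart type, using the exact causality condition. To our knowledge, the resulting necessary and sufficient criterion, the sharp density bound, and the causal realization of EHRDE are new.

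The paper is arranged as follows. Section II derives the criterion for a general fluid and then solves a specific model. Section III treats the statefinder parameters, Section IV the GSL, and Section V concludes.

## II. Israel-Stewart approach

### A. Israel-Stewart approach without any specific choice of fluid

Consider an expanding flat Friedmann-Robertson-Walker (FRW) universe. It contains separately conserved dust of density $\rho_m\ge0$ and a viscous fluid of density $\rho$, number density $n$, equilibrium pressure $p(\rho,n)$ and viscous pressure $\Pi$. Write

$$P=p+\Pi,\qquad h=\rho+P,\qquad f_\pm=\max(\pm f,0).$$

The fluid is in the phantom phase when $h<0$. A prime denotes $d/dx$ with $x=\ln a$, and a subscript $0$ refers to $x=0$. The field equations are

$$3H^2=\rho+\rho_m,\qquad 2\dot H=-(h+\rho_m).\tag{2}$$

Let $\theta$ be the expansion scalar, equal to $3H$ in FRW. We consider all fluids obeying

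$$\dot\rho=-h\theta,\qquad \dot n=-n\theta,\qquad \dot\Pi=-B\theta-\frac{\Pi}{\tau}.\tag{3}$$

Here $\tau>0$ and $B$ are smooth functions of $(\rho,n,\Pi)$, and $B=\xi/\tau>0$ at $\Pi=0$.

The truncated theory has $B=\xi/\tau$ for all $\Pi$. The full theory, with temperature $T(\rho,n)$, is

$$\tau\dot\Pi+\Pi=-\xi\theta-\frac{\tau\Pi}{2}\left[\theta+\frac{d}{dt}\ln\frac{\tau}{\xi T}\right].\tag{4}$$

It has the form (3) with

$$B=\frac\xi\tau+\frac\Pi2\left[1-(h\,\partial_\rho+n\,\partial_n)\ln\frac{\tau}{\xi T}\right].$$

The theory of [12] has the same $B$, with $\tau$ in (3) replaced by $\tau(1+\tau_*\Pi/\xi)$, where $\tau_*$ is its nonlinear time scale. This quantity is positive whenever the entropy production is.

**Causality.** From (3),

$$\dot P=-K\theta-\frac\Pi\tau,\qquad K=h\,\partial_\rho p+n\,\partial_np+B.\tag{5}$$

In the local rest frame, the principal parts of (5) and of the Euler equation are $\partial_tP+K\nabla\cdot\mathbf v$ and $h\,\partial_t\mathbf v+\nabla P$. Sound therefore has squared characteristic speed $c^2=K/h$. If $c^2<0$ the initial value problem is ill posed, and if $c^2>1$ signals are superluminal. Conversely, Ref. [13] proves that the fluid coupled to gravity is causal when $0\le K/h\le1$. We call a solution *causal* if at all times

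$$K=c^2h\quad\text{with}\quad 0\le c^2\le1.\tag{6}$$

At a zero of $h$ the Euler equation degenerates, and (6) only requires $K=0$ there. In every case (6) implies $K\le h_+$.

**The criterion.** In FRW, Eq. (5) reads

$$P'=-3K-\frac{\Pi}{\tau H}.\tag{7}$$

At $\Pi=0$ we have $\dot\Pi=-3H\xi/\tau<0$. So once $\Pi\le0$, it is negative at all later times, and $\Pi<0$ is the natural regime during expansion. Equations (6) and (7) then give

$$\boxed{\,P'>-3h_+\,}\tag{8}$$

This condition involves only the history $\rho(x)$, because $h=-\rho'/3$ and $P=h-\rho$.

To prove that (8) is also sufficient, take an ideal gas,

$$\rho=mn+\varepsilon,\qquad p=nT=(\Gamma-1)\varepsilon,\qquad \xi=b(n)\,\tau\varepsilon,\tag{9}$$

with $\Gamma>1$ and $b>0$. Then $\tau/(\xi T)=n/[(\Gamma-1)b\varepsilon^2]$. In terms of $y=\Pi/\varepsilon$, the full equation (4) becomes

$$\dot y=-b\theta-\frac y\tau+\frac{y\dot b}{2b}.\tag{10}$$

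Let $\rho(x)>0$ be any smooth history on $x\ge0$ that satisfies (8). We construct the gas in three steps.

1. We have $P<\rho$ everywhere. Indeed, wherever $P\ge\rho$, Eq. (8) gives $(P-\rho)'=P'+3h>0$. If this happened once, $P-\rho$, and hence $h$, would later stay above a positive constant. Then $\rho'=-3h$ would drive $\rho$ negative. So we may take $m=0$ and $\Gamma=2$, and $\Pi:=P-(\Gamma-1)\rho$ is negative. If $P\le0$, any $\Gamma>1$ will do.

2. At each $x$, the values $c^2\in(0,1)$ with $P'+3c^2h>0$ form an interval. By (8) it is nonempty: take $c^2$ near $1$ if $h>0$ and near $0$ if $h\le0$. The condition is open and convex, so a partition of unity gives a smooth choice $c^2(x)$. Define
$$\lambda(x)=\frac{P'+3c^2h}{-\Pi}>0,\qquad \tau=\frac1{\lambda H}.$$

3. Solve $U'=-2\lambda U-6y$ with $U(0)>0$. Since $y<0$, the solution stays positive. Put $b=y^2/U$. Differentiation gives $yb'/(2b)=y'+\lambda y+3b$, which is (10).

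Because $n=n_0e^{-3x}$ is monotone, $\tau$ and $b$ are functions of $n$, as constitutive coefficients must be. All of (3) now holds, and (7) gives $K=c^2h$. We have proved the following.

**Theorem 1.** *A smooth history $\rho(x)>0$, $x\ge0$, is produced by a causal fluid of the class (3) with $\Pi<0$ if and only if it satisfies (8). The fluid can always be taken to be an ideal gas obeying the full equation (4), with $\xi,\tau,T>0$.*

**The phantom phase.** Now allow $\Pi$ to have either sign, and let $f=h_-$. Where $h<0$, causality gives $K\le0$. Using $h'=P'-3h$ and (7), we find

$$f'\le-3f+\frac{\Pi}{\tau H}\qquad\text{where }h<0.\tag{11}$$

The function $f$ is locally Lipschitz, and elsewhere $f=f'=0$ almost everywhere. Since $\rho'\le3f$, integration yields

$$\rho\le\rho_0+f_0+\int_{\{h<0\}}\frac{\Pi_+}{\tau}\,dt.$$

The integral vanishes if $\Pi_0\le0$. It also vanishes if $\rho+p\ge0$, because $h<0$ then forces $\Pi<0$. In both cases (11) gives $f\le f_0a^{-3}$. In the truncated theory $\dot\Pi\le-\Pi/\tau$, so the integral is at most $(\Pi_0)_+$. Hence:

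**Theorem 2.** *Let an expanding solution be causal for $x\ge0$. Assume that (a) $\Pi_0\le0$, or (b) $\rho+p\ge0$ along the solution, or (c) the theory is the truncated one. Then*

$$\rho\le\rho_0+(h_0)_-+(\Pi_0)_+ .\tag{12}$$

*Thus $H$ is bounded, and neither a Big Rip nor a Little Rip occurs. Under (a) or (b), $h_-\le(h_0)_-\,a^{-3}$, so the fluid never passes from $h\ge0$ to $h<0$.*

The bound is sharp. For $h_0<0$ and $\delta>0$, the history $h=h_0a^{-3-\delta}$ has $P'=-\delta h>0$, so it is realized by Theorem 1. Its density tends to $\rho_0+3|h_0|/(3+\delta)$.

The proof of (12) used only (3) and (6). It therefore holds along any expanding flow line of an inhomogeneous spacetime, with $a$ defined by $\theta=3\dot a/a$. A related one-way crossing argument, for $p+\Pi$ in a particular model, appears in [14].

The only unbounded solutions not excluded are those of untruncated theories that have $\Pi>0$ forever and violate $\rho+p\ge0$. They fail the standard condition $\rho+p>0$ for a stable equilibrium [16].

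For a solution with constant $w_{\rm eff}=P/\rho<-1$ and $\Pi<0$, Eq. (7) gives

$$c^2=w_{\rm eff}-\frac{|\Pi|}{3\tau H|h|}<-1.\tag{13}$$

The fluid equations are therefore not hyperbolic on such backgrounds. This applies to the ordinary-matter phantom solutions of [9–11], provided the entropy production is positive.

**Application to EHRDE.** Let $\beta>0$ and define

$$\gamma=\frac{2(\alpha-1)}{3\beta},\qquad \Omega_*=\alpha-\frac{3\beta}2 .$$

We assume $\gamma<1$, which is equivalent to $\Omega_*<1$. Equations (1) and (2) give the linear equation $(1-\alpha)H^2-\frac\beta2(H^2)'=\rho_m/3$. Its solution is

$$\rho=D+X,\qquad D=\frac{\Omega_*\rho_m}{1-\Omega_*},\qquad X=X_0a^{-3\gamma}.\tag{14}$$

We take $X_0>0$ and $\rho_0>0$, so that $\rho$ stays positive and $X$ dominates at late times. The late expansion accelerates if $\gamma<2/3$.

Here $P=(\gamma-1)X$ and $h=D+\gamma X$, so (8) becomes

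$$\gamma(\gamma-1)X<(D+\gamma X)_+ .$$

For $0<\gamma<1$ the left side is negative. For $\gamma\le0$ the inequality is equivalent to $|\gamma|(2+|\gamma|)X<D$. For $\gamma<0$ the density is unbounded, so Theorem 2 also applies. We conclude:

**Theorem 3.** *The EHRDE history (14) is realized for all $x\ge0$ by a causal fluid with $\Pi<0$ if and only if $\alpha>1$, or $\alpha=1$ and $D>0$. For $\alpha<1$ it cannot be realized under any of the assumptions (a)–(c). In that case (8) fails at all times if $D\le0$, and otherwise it fails once*

$$a^{3(1+|\gamma|)}\ge\frac{D_0}{|\gamma|(2+|\gamma|)X_0}.\tag{15}$$

Causality is thus lost before the phantom divide is reached. For the central values of [4] and an illustrative $\Omega_{m0}=0.3$, Eq. (15) places the loss at $z\simeq0.70$.

**The model of Ref. [7].** That model has $\rho_m=0$, $\gamma<0$, $\xi=\eta\rho^\nu$ and $\tau=\xi/\rho$. Its truncated equation gives

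$$\left(\frac\Pi\rho\right)'=-3-\left(3|\gamma|+\frac{\sqrt3}{\eta}\rho^{1/2-\nu}\right)\frac\Pi\rho .$$

As $\rho\to\infty$, the bracket tends to a limit $L\in(0,\infty]$. The integrating factor and l'Hôpital's rule then give $\Pi/\rho\to-3/L$. So for all initial data, $w_{DE}=p/\rho=\gamma-1-\Pi/\rho$ satisfies

$$w_{DE}\to-1-|\gamma|+\begin{cases}1/|\gamma|,&\nu>1/2,\\ \big(|\gamma|+1/(\sqrt3\eta)\big)^{-1},&\nu=1/2,\\0,&\nu<1/2.\end{cases}\tag{16}$$

For $\nu=2$, $\alpha=0.98$ and $\beta=0.37$, the limit is $+26.7$. The late-time behaviour $w_{DE}\ll-1$ reported in [7] therefore does not persist. Only $w_{\rm eff}=\gamma-1$ stays phantom, and (13) applies to it.

The second scale factor considered there, $a\propto(t-t_0)^{\beta/(1-\alpha)}$, gives $\rho=3(2\alpha-1)H^2$. It does not satisfy $\rho=3H^2$.

### B. Israel-Stewart approach for an ideal gas with $\alpha>1$

Theorem 1 guarantees a realization when $\alpha>1$. We now give one in closed form and show that it is an attractor. Power-law attractors with $\xi\propto\rho^{1/2}$ are well known [6,17]. The aim here is to satisfy the exact causality condition, reproduce (1) in the presence of dust, and control inhomogeneous perturbations.

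Let $0<\gamma<1$ and $D\ge0$. Take the gas (9) with constant $b$. Choose the constants $m,\mu\ge0$ so that $mn=D$ and $\mu n=\rho_m$, and set

$$\frac1\tau=\lambda\sqrt{\frac{\rho+\mu n}{3}},\qquad \lambda=\frac{3b}{\Gamma-\gamma},\qquad \gamma(1-\gamma)<b<\gamma(2-\gamma).\tag{17}$$

With $g=\Gamma+y$, the fluid equations become

$$\dot\varepsilon=-g\varepsilon\theta,\qquad \dot g=-b\theta-\frac{g-\Gamma}{\tau}.\tag{18}$$

In FRW we have $1/\tau=\lambda H$, so $g'=-\lambda(g-\gamma)$. The general solution is

$$g=\gamma+(g_0-\gamma)a^{-\lambda},\qquad \varepsilon=\varepsilon_0a^{-3\gamma}\exp\left[-\frac{3(g_0-\gamma)}{\lambda}\left(1-a^{-\lambda}\right)\right].\tag{19}$$

Now use (2) with $h=D+g\varepsilon$, together with $\Omega_*(\rho_m+D)=D$ and $\alpha-\frac32\beta\gamma=1$. This gives

$$\rho-3(\alpha H^2+\beta\dot H)=\frac{3\beta}{2}(g_0-\gamma)\,a^{-\lambda}\varepsilon.\tag{20}$$

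So the holographic law (1), which was not imposed as an equation of motion, holds exactly for $g_0=\gamma$. For every other $g_0$ it holds asymptotically.

From $P=(g-1)\varepsilon$ and (18),

$$c^2=\frac{[\,b-g(1-g)\,]\,\varepsilon}{mn+g\varepsilon}.\tag{21}$$

Thus $0<c^2<1$ whenever $g(1-g)<b<g(2-g)$. By (17), these inequalities hold on an open interval $I$ containing $\gamma$. Since $g$ moves monotonically towards $\gamma$, it never leaves $I$.

For example, $\alpha=1.1$, $\beta=2/3$ and $b=0.15$ give $\gamma=0.1$. At late times $w_{\rm eff}=-0.9$ and $c^2=0.6$.

**Perturbations.** Consider the EHRDE dominated solution, with $m=\mu=0$ and $g=\gamma<2/3$. Its deceleration parameter is $q=\frac32\gamma-1<0$, and $c^2=\gamma-1+b/\gamma$. For a mode of wavenumber $k$, put $\kappa=k/(aH)$, so that $\kappa'=q\kappa$.

On comoving slices let $\Delta=\delta\rho/\rho$, and let the spatial metric carry the factor $a^2(1-2\mathcal R)$. The stress tensor has perfect-fluid form with pressure $P$. The standard momentum, continuity and Hamiltonian equations [18] therefore apply:

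$$\mathcal R'=\frac{\delta P}{h},\qquad \Delta'=3(\gamma-1)\Delta-3\gamma\frac{\delta\theta}{\theta},\qquad \frac{\delta\theta}{\theta}=\frac\Delta2+\frac{\kappa^2\mathcal R}{3}.$$

Here $\delta P=\rho[(\gamma-1)\Delta+\delta g]$. Linearizing the second of Eqs. (18) gives $\delta g'=-\lambda\,\delta g-3b(\delta\theta/\theta-\Delta/2)$. No lapse term appears because the background $g$ is constant, and $n$ decouples. The closed system for $Y=(\mathcal R,\Delta,\delta g)$ is

$$\begin{aligned}\gamma\mathcal R'&=(\gamma-1)\Delta+\delta g,\\ \Delta'&=-(2-q)\Delta-\gamma\kappa^2\mathcal R,\\ \delta g'&=-\lambda\,\delta g-b\kappa^2\mathcal R.\end{aligned}\tag{22}$$

Below, $C$ and $C_1$ denote positive constants independent of $k$. Let $x_k=\max(0,|q|^{-1}\ln\kappa_0)$ be the time of horizon exit.

*Before exit.* Define

$$V=\gamma c\kappa\mathcal R,\qquad W=\delta g-\frac b\gamma\Delta,\qquad Z=c^2\Delta+W.$$

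Equations (22) become

$$V'=qV+c\kappa Z,\qquad Z'=-c\kappa V+L_1,\qquad W'=L_2.$$

Because $c>0$, the terms $L_1$ and $L_2$ are linear combinations of $Z$ and $W$ with constant coefficients. The terms containing $\kappa$ cancel in the derivative of $E=V^2+Z^2+W^2$, so $E'\le2C_1E$. Since $\kappa\ge1$ before exit,

$$|Y(x)|\le C(1+\kappa_0)e^{C_1x}|Y(0)|,\qquad 0\le x\le x_k.$$

*After exit.* Now $\kappa\le e^{-|q|(x-x_k)}$, and (22) has the form $Y'=(M+\kappa^2M_1)Y$ with constant matrices. The eigenvalues of $M$ are $0$, $-(2-q)$ and $-\lambda$, so $e^{Mx}$ is bounded for $x\ge0$. Also $\int_{x_k}^\infty\kappa^2dx\le1/(2|q|)$. Grönwall's inequality gives $|Y(x)|\le C|Y(x_k)|$.

Fix $0<\ell<\min(\lambda,2|q|)$. Integrating the last two equations of (22) gives

$$|\Delta|+|\delta g|\le Ce^{-\ell(x-x_k)}|Y(x_k)|.$$

The first equation of (22) gives the same bound for $\mathcal R'$.

We combine the two ranges using $e^{x_k}\le(1+\kappa_0)^{1/|q|}$. For all $k$ and all $a\ge1$,

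$$|\Delta|+|\delta g|+|\mathcal R'|\le C(1+\kappa_0)^N a^{-\ell}\,|Y(0)|,\qquad N=1+\frac{C_1+\ell}{|q|}.\tag{23}$$

The bound allows transient amplification by a fixed power of $k$, which costs finitely many derivatives of the initial data.

There is no anisotropic stress, so the other modes behave as for a perfect fluid. Vector velocities decay as $1/(a^4h)\propto a^{3\gamma-4}$. Tensor amplitudes obey $\chi''+(2-q)\chi'+\kappa^2\chi=0$. Hence $\chi'^2+\kappa^2\chi^2$ decays at least as fast as $a^{2q}$, and $\chi$ converges. In summary:

**Theorem 4.** *For $0<\gamma<1$ and $D\ge0$, the gas defined by (9) and (17) reproduces EHRDE exactly in the full Israel-Stewart theory, and this solution is causal for all $a>0$. Every flat FRW solution with $g_0\in I$ remains causal and approaches the law (1) with relative error $O(a^{-\lambda})$. Without dust and for $\gamma<2/3$, the accelerating solution is linearly stable: scalar perturbations obey (23), vector modes decay, and tensor modes freeze.*

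## III. Statefinder parameters

### A. Model without any specific choice of fluid

Sahni et al. [19] introduced the pair

$$r=\frac{\dddot a}{aH^3}=q+2q^2-q',\qquad s=\frac{r-1}{3(q-\frac12)}.$$

With $\Omega_m=\rho_m/(3H^2)$, Eq. (2) gives

$$q=\frac12+\frac{P}{2H^2},\qquad r=1-\frac{P'}{2H^2},\qquad h=H^2\,[\,2(1+q)-3\Omega_m\,].$$

The criterion (8) is therefore equivalent to

$$r<\max\left\{1,\ 4+3q-\tfrac92\Omega_m\right\}.\tag{24}$$

By Theorem 1, no stronger restriction holds for the whole class (3).

For a single fluid with $q\ge-1$, the bound is $r<4+3q$. Its boundary is the line $\dot P/\dot\rho=1$, which is familiar for adiabatic fluids (see [15]). The viscous bound of Cruz and Lepe [15] exceeds $4+3q$ by

$$\tfrac32(1-\omega)(1+3\omega-2q).$$

This is positive for $\omega<1$ and $\Pi=H^2(2q-1-3\omega)<0$. Thus (24) is strictly stronger in this range, although it assumes neither an EoS nor truncation. For example, for viscous dust at $q=-0.55$, the limit on $r$ falls from $5.5$ to $2.35$.

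### B. Model with EHRDE

For the history (14), with $\Omega_X=X/(3H^2)$,

$$q=\tfrac12-\tfrac32(1-\gamma)\Omega_X,\qquad r=1-\tfrac92\gamma(1-\gamma)\Omega_X,\qquad s=\gamma.\tag{25}$$

The trajectory lies on a line of constant $s$ and does not depend on the viscosity. Without dust it is a single point. Contrary to the finding of [7], it contains the $\Lambda$CDM point $\{r=1,s=0\}$ only if $\alpha=1$.

By Theorem 3, the histories with $s>0$ are causally realizable and those with $s<0$ are not. Every solution (19) has $s=-P'/(3P)\to\gamma$.

## IV. Generalized second law of thermodynamics

The apparent horizon has radius $1/H$, entropy $S_A=8\pi^2/H^2$ and temperature $T_A=H(1-q)/(4\pi)$. Ref. [7] assigns this temperature to the fluid and defines the fluid entropy $S_f$ by the Gibbs relation with pressure $P$. With that prescription,

$$\dot S_A+\dot S_f=\frac{16\pi^2(1+q)^2}{H(1-q)}.$$

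This identity holds for any matter content [20], so its positivity does not test the viscous model.

We use instead the fluid's own temperature and its Israel-Stewart entropy per particle, $\sigma=\sigma_{\rm eq}-\tau\Pi^2/(2\xi nT)$. The dust is taken to carry no entropy. For the gas of Section II B, Eq. (18) gives

$$\sigma=\frac{1}{\Gamma-1}\left[\ln\frac{\varepsilon}{n^\Gamma}-\frac{y^2}{2b}\right]+\text{const},\qquad \dot\sigma=\frac{y^2}{(\Gamma-1)b\tau}\ge0 .$$

The local second law therefore holds exactly.

The entropy inside the horizon is $S_f=4\pi n\sigma/(3H^3)$, so

$$(S_A+S_f)'=2(1+q)S_A+3qS_f+\frac{4\pi n\sigma'}{3H^3}.\tag{26}$$

On the holographic solution, $\sigma'=3(\Gamma-\gamma)/(\Gamma-1)$ is a positive constant, and $\frac32\gamma\le1+q\le\frac32$. For $\sigma>0$ it follows that

$$(S_A+S_f)'>3(\gamma S_A-S_f),\qquad \left(\ln\frac{S_f}{S_A}\right)'=q-2+\frac{\sigma'}{\sigma}\le-\frac32+\frac{\sigma'}{\sigma}.$$

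Suppose that at one instant

$$\sigma\ge\frac{2(\Gamma-\gamma)}{\Gamma-1},\qquad S_f\le\gamma S_A.\tag{27}$$

The first inequality persists because $\sigma$ grows. It makes $S_f/S_A$ non-increasing, so the second persists too. *Hence the total entropy increases at all later times.*

Since $\sigma$ is linear in $x$ and $S_f/S_A=O(xe^{-3x/2})$, the conditions (27) are always met eventually. They can also be met at any prescribed time, by lowering $n_0$ at fixed $mn$, $\mu n$ and $\varepsilon$. This leaves the expansion unchanged.

For $\alpha<1$ the conclusion is reversed. There $H\to\infty$, so $S_A\to0$. Suppose the entropy density satisfies $n\sigma\le C\rho^{j}$ with $j<3/2$, as it does for radiation and for the ideal gas. Then $S_f\le CH^{2j-3}\to0$. A total entropy that is positive at any time must later decrease, and the GSL fails. This agrees with the exclusion of phantom expansion by the GSL noted in [15].

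## V. Conclusions

We have studied viscous EHRDE in two stages. In the first, the fluid was left arbitrary. A history can be produced causally with $\Pi<0$ exactly when it satisfies (8), or equivalently (24). Causality also bounds the density by (12) and forbids entry into the phantom phase. For EHRDE the threshold is $\alpha=1$. No change of EoS, viscosity or relaxation time can rescue the phantom branch, under any of the assumptions of Theorem 2. The central values of [4] lie on that branch, so that fit cannot describe such a fluid, although (1) may still represent other physics.

In the second stage, we solved the full theory for an ideal gas with $\alpha>1$. The holographic law arises as an attractor, propagation is causal, and the accelerating dust-free solution is linearly stable. The GSL holds with the fluid's own entropy once (27) is met.

These results have three limitations. Acceleration requires $|\Pi|>p$, so the transport equation is used far from equilibrium, and the coefficients (17) are phenomenological. Stability against inhomogeneous perturbations has been proved only at linear order and without dust. Finally, we have not fitted the branch $\alpha>1$ to data.
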